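# Lefschetz properties of artinian face rings: forests, symbolic powers and projectivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the three parts of Holleben's theorem on Rees algebras and Lefschetz properties. Pure simplicial forests of every dimension have the strong Lefschetz property, which answers a question of his. We give the sharp form of the obstruction coming from symbolic powers, and a more general obstruction coming from the group of projectivities. We classify the strong Lefschetz property for normal complexes, when the complex is balanced or the variables are truncated at a power at least three. We also classify the weak Lefschetz property for all balanced Cohen–Macaulay complexes and, for almost all dimensions and exponents, for all pure shellable complexes.

## 1. Introduction

Throughout, $\Delta$ is a pure simplicial complex of dimension $d\ge1$ with $n$ vertices and $m$ facets, $K$ is a field, and $a\ge2$. Put
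$$A_a(\Delta)=K[\Delta]/(x_1^a,\dots,x_n^a),\qquad A(\Delta)=A_2(\Delta),\qquad T=(d+1)(a-1).$$
This algebra is level of socle degree $T$. Let $L=\sum x_v$. The algebra has the *strong Lefschetz property* (SLP) if $L^{j-i}:A_i\to A_j$ has maximal rank for all $0\le i<j$. It has the *weak Lefschetz property* (WLP) if this holds for $j=i+1$. For monomial algebras no other linear form need be considered, by the scaling argument of [MMN, Proposition 2.2]. We call the characteristic *large* if it is $0$ or exceeds $T$.

### Previous results

Let $I$ be the facet ideal of $\Delta$. Holleben [H1, Theorem 1.1] proved the following in characteristic zero.

1. If $d=2$ and $I$ is of linear type, then $A(\Delta)$ has the SLP. This includes two-dimensional forests, which he also treats in odd characteristic.
2. If $I^{(r)}=I^r$ for all $r$ and $m\ge n$, then $A(\Delta)$ fails the SLP.
3. If $\Delta$ is the cover complex of the whiskering of a bipartite graph on at least five vertices, then $A(\Delta)$ fails the SLP.

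He asked whether pure forests of every dimension have the SLP [H1, Question 8.4].

Later work settled the whiskered case. The cover complex of a whiskered graph $w(G)$ is isomorphic to its independence complex. For this complex and arbitrary exponents, Holleben and Nicklasson [HN] proved the SLP when $G$ is complete, and the WLP when $\alpha(G)\le2$ and $T$ is odd. Hoa [Ho] proved that for $a=2$ these are the only cases, and determined the admissible characteristics.

For other complexes, the WLP is known to fail when $a=d+2$, $\widetilde H_d(\Delta)\ne0$ and $f_{d-1}\ge f_d$ [H2], which extends a theorem of [MMN]. It also fails for balanced spheres with $a=2$ [H3].

### New results

A *ridge* is a face with $d$ vertices. A *gallery* is a sequence of facets in which consecutive members intersect in a ridge. The complex $\Delta$ is:

- a *quasi-forest* if its facets can be ordered so that, for $s\ge2$, the set $F_s\cap(F_1\cup\dots\cup F_{s-1})$ lies in one earlier facet. Every simplicial forest is a quasi-forest.
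- *balanced* if its vertices can be coloured with $d+1$ colours so that each facet has one vertex of each colour.
- *normal* if any two facets $F,F'$ are joined by a gallery of facets containing $F\cap F'$. Cohen–Macaulay complexes and connected triangulated manifolds are normal.

If two facets intersect in a ridge, the *perspectivity* between them is the bijection fixing that ridge pointwise. Composing perspectivities along closed galleries at a facet $F$ gives Joswig's *group of projectivities* $\Pi\le\operatorname{Sym}(F)$ [J]. For normal $\Delta$, this permutation group is independent of $F$ up to isomorphism.

A permutation group is *set-transitive* if it is transitive on the subsets of each size. Apart from four groups, of degrees $5,6,9,9$, such a group is symmetric or alternating [BP].

**Theorem A.** *If $\Delta$ is a pure quasi-forest of any dimension, then $A_a(\Delta)$ has the SLP in large characteristic. For $a=2$ this condition on the characteristic is necessary. On the other hand, for every $d\ge3$ there is a complex whose facet ideal is of linear type and for which $A(\Delta)$ fails the SLP.*

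**Theorem B.** *Over any field, $A(\Delta)$ fails the SLP in each of the following cases.*

1. *$\Delta$ is balanced and $m>n-d$. In particular, this applies if $I^{(r)}=I^r$ for all $r$ and $m>n-d$. The bound is sharp for all $n>d$.*
2. *$\Delta$ is normal, $m\ge n$, and $\Pi$ is not set-transitive.*

**Theorem C.** *Let $\Delta$ be normal, and suppose that $a\ge3$ or that $\Delta$ is balanced. In large characteristic, $A_a(\Delta)$ has the SLP if and only if $m=n-d$.*

Let $(h_r)$ be the $h$-vector of $\Delta$, and let $\varepsilon\in\{0,1\}$ be the parity of $T$.

**Theorem D.** *Let $\Delta$ be Cohen–Macaulay over a field of large characteristic.*

1. *If $\Delta$ is balanced, then $A_a(\Delta)$ has the WLP if and only if $h_{2+\varepsilon}=0$.*
2. *Suppose that $d=3$ and $a\ge3$, or that $d\ge3$, $a\ge5$ and $\{d+1,a-1\}$ is not one of*
$$\{5,6\},\ \{5,10\},\ \{5,14\},\ \{6,7\},\ \{6,9\},\ \{6,11\},\ \{6,13\},\ \{7,10\}.$$
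*Then, with no colouring hypothesis, the WLP implies $h_{2+\varepsilon}=0$. The converse holds if $\varepsilon=0$ or $\Delta$ is shellable.*

The failures asserted in Theorems C and D hold over every field.

Theorem A answers Holleben's question, and shows that his linear type statement does not extend beyond $d=2$. Theorem B sharpens and extends his second statement.

Theorems C and D contain his third statement. Indeed, the cover complex of $w(G)$ is balanced and shellable, and $h_r$ counts the independent $r$-sets of $G$. So these theorems extend Hoa's classification for $w(G)$ to all balanced Cohen–Macaulay complexes and all $a$.

Theorem D also proves part (b) of the conjecture in [MMN, Section 3]; see Corollary 7.3.

## 2. Preliminaries

Write $D=d+1$, $k=a-1$ and $A=A_a(\Delta)$, so that $T=Dk$. For a vertex set $\sigma$, put
$$x_\sigma=\prod_{v\in\sigma}x_v,\qquad B_\sigma=K[x_v:v\in\sigma]/(x_v^a:v\in\sigma).$$
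*Restriction* to $\sigma$ sets the other variables to zero. Comparing monomials shows that restriction identifies $A$ with the set of tuples $(u_F)\in\bigoplus_F B_F$, indexed by facets, such that $u_F$ and $u_{F'}$ always have the same restriction to $F\cap F'$.

The powers of $L$ have integer matrices in the monomial bases. So a map that fails to have maximal rank over $\mathbb Q$ fails over every field, and we may prove failure over $\mathbb Q$.

We use the following theorem of Stanley [S2]; see [C] for positive characteristic. In a monomial complete intersection of socle degree $t$, in characteristic $0$ or greater than $t$, the map $L^{j-i}$ from degree $i$ to degree $j$ is injective for $i+j\le t$ and surjective for $i+j\ge t$.

Say that a graded $K[L]$-module $M$ *satisfies $S(c)$* if $L^{j-i}:M_i\to M_j$ is surjective for all integers $i\le j$ with $i+j\ge c$. This property passes to quotients, finite sums and extensions.

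**Lemma 2.1.** *Assume that the characteristic is large.*

1. *For $\rho\subseteq\sigma\in\Delta$, put $c=k|\sigma|+|\rho|$. Then $x_\rho B_\sigma$ satisfies $S(c)$, and $L^{j-i}$ is injective on its degree $i$ part when $i+j\le c$.*
2. *(Hausel [Ha].) The map $L^{j-i}:A_i\to A_j$ is injective when $i+j\le T$.*

*Proof.* The module $x_\rho B_\sigma$ is a monomial complete intersection of socle degree $k|\sigma|-|\rho|$, shifted by $|\rho|$. This gives (1). Part (2) follows from the embedding $A\subseteq\bigoplus_F B_F$. ∎

Let $\Gamma$ be the bipartite incidence graph of facets and ridges. For a face $\tau$, let $\Gamma_\tau$ be the subgraph induced on the facets and ridges containing $\tau$. If $\Delta$ is normal, then $\Gamma_\tau$ is connected. Let $\beta_\tau$ be its cycle rank, and let $\varphi_s$ be the number of faces of $\Delta$ with $s$ vertices.

**Lemma 2.2.** *If $\Delta$ is normal, then*
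$$\varphi_s=m\binom{D-1}{s-1}+(1-\beta_\emptyset)\binom{D-1}{s}+\sum_{|\tau|=s}\beta_\tau. \tag{2.1}$$
*Moreover $m\ge n-d$. If $m=n-d$, then $\Delta$ is a quasi-forest. If $m>n-d$, then $\Gamma$ has a cycle.*

*Proof.* When $|\tau|=s$, each facet has degree $D-s$ in $\Gamma_\tau$. Summing the Euler characteristics of these graphs gives
$$\varphi_s-\sum_{|\tau|=s}\beta_\tau=m\binom Ds+(\varphi_{D-1}-Dm)\binom{D-1}s.$$
The case $s=0$ says that $\varphi_{D-1}-Dm=1-\beta_\emptyset-m$, and (2.1) follows.

Order the facets so that each one after the first shares a ridge with an earlier one. Each then adds at most one vertex, so $n\le m+d$. If equality holds, each adds exactly one vertex, and this is a quasi-forest order. Finally, if $\Gamma$ is a tree, then all $\beta_\tau$ vanish, and (2.1) with $s=1$ gives $n=m+d$. ∎

## 3. Proof of Theorem A

We prove a more general sufficient condition. Filtrations by monomial complete intersections were used for whiskered graphs in [HN].

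**Theorem 3.1.** *Suppose that the facets can be ordered so that, for each $s\ge2$:*

- *$F_s$ has $t_s\ge1$ vertices that lie in no earlier facet;*
- *every minimal subset of $F_s$ that lies in no earlier facet has at most $kt_s+1$ elements.*

*Then, in large characteristic, $L^{j-i}:A_i\to A_j$ is injective for $i+j\le T$ and surjective for $i+j\ge T+1$. In particular, $A$ has the SLP.*

*Proof.* Injectivity is Lemma 2.1(2). Let $\Delta_s=\langle F_1,\dots,F_s\rangle$. The algebra $A_a(\Delta_1)=B_{F_1}$ satisfies $S(T)$. It therefore suffices to show that the kernel $J$ of $A_a(\Delta_s)\to A_a(\Delta_{s-1})$ satisfies $S(T+1)$.

Variables outside $F_s$ annihilate $J$. So $J$ is the ideal of $B_{F_s}$ generated by the $x_\rho$, where $\rho$ runs over the minimal new faces. Let $N$ be the set of new vertices, and let $J'=\sum_{v\in N}x_vB_{F_s}\subseteq J$. By Lemma 2.1(1), $J'$ satisfies $S(T+1)$.

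The quotient $J/J'$ is a sum of modules $x_\rho B_{F_s\setminus N}$, and for each of them
$$k|F_s\setminus N|+|\rho|\le T-kt_s+kt_s+1=T+1.$$
So $J/J'$ satisfies $S(T+1)$, and hence so does $J$. ∎

In a quasi-forest order, each facet has a new vertex, and the minimal new faces are exactly the new vertices. Thus Theorem 3.1 applies.

If $a=2$ and the characteristic is $p$ with $0<p\le D$, then $L^p=0$ while $A_p\neq0$. So the SLP fails.

**Remark.** For $a=2$ and $p=D$, all maps starting in positive degree still have maximal rank. The surjectivity proof uses only socle degrees below $D$ once $B_{F_1}$ is filtered by $x_vB_{F_1}$. Injectivity on $B_F$ for $i+j\le D$ and $j<p$ follows from Wilson's diagonal form [W]. In characteristic $3$, the statement of [H1] on two-dimensional forests should be read in this sense, since $L^3=0$.

**The linear type examples.** Let $a=2$ and $D\ge4$. Up to the factor $(D-3)!$, the transpose of $L^{D-3}:A_2\to A_{D-1}$ is the map from ridges to edges given by
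$$\partial[R]=\sum_{e\subseteq R,\ |e|=2}[e]. \tag{3.1}$$

Take disjoint sets $U,V,W,Y$ of sizes $2,2,2,D-4$. Let $\Delta$ have the facets $U\cup V\cup Y$, $V\cup W\cup Y$ and $W\cup U\cup Y$. A facet ideal is of linear type whenever the intersection graph of the facets has no even cycle [AF]. Here that graph is a triangle.

For $F=U\cup V\cup Y$, put
$$\lambda_{UV}=\sum_{u\in U}[F\setminus u]-\sum_{v\in V}[F\setminus v].$$
Then $\partial\lambda_{UV}=g(V)-g(U)$, where $g(U)=2[U]+\sum_{u\in U,\,y\in Y}[uy]$. No two facets share a ridge, so $\lambda_{UV}+\lambda_{VW}+\lambda_{WU}$ is a nonzero element of $\ker\partial$.

Hence $A_2\to A_{D-1}$ is not surjective, although
$$\dim A_2=\binom{D+2}2\ge3D=\dim A_{D-1}.$$
So the SLP fails. For $d=3$ even the WLP fails; that case is a squarefree version of the Brenner–Kaid example discussed in [MMN]. This completes the proof of Theorem A. ∎

## 4. Kernels and projectivities

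In this section $K=\mathbb Q$. The first maps beyond the range of Lemma 2.1(2) are
$$\Phi_i=L^{T+1-2i}:A_i\to A_{T+1-i}\qquad(1\le i\le T/2).$$
We compute their kernels for every normal complex.

Let $P_i(F)$ be the kernel of the same map on $B_F$. For $H\le\operatorname{Sym}(F)$, let $o_s(H)$ be the number of $H$-orbits on the monomials of degree $s$ in $B_F$. On $B_F$ the map is surjective and $H$-equivariant. Also $o_s(H)=o_{T-s}(H)$, by passing to complementary monomials. Hence
$$\dim P_i(F)^H=o_i(H)-o_{i-1}(H). \tag{4.1}$$

**Theorem 4.1.** *If $\Delta$ is normal, restriction to a facet $F$ is an isomorphism $\ker\Phi_i\cong P_i(F)^\Pi$. For $u\in\ker\Phi_i$, every perspectivity $F'\to F''$ carries $u_{F'}$ to $u_{F''}$.*

*Proof.* Lemma 2.1(1) gives $P_i(F)\cap x_vB_F=0$ for $v\in F$. So an element of $P_i(F)$ is determined by its restriction to any one ridge of $F$.

Let $u\in\ker\Phi_i$, and let $\pi:F'\to F''$ be a perspectivity. Both $\pi u_{F'}$ and $u_{F''}$ lie in $P_i(F'')$, and they agree on the ridge $F'\cap F''$. Therefore they are equal. It follows that $u_F$ is $\Pi$-invariant and determines $u$.

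Conversely, transport an element of $P_i(F)^\Pi$ to every facet along galleries. By invariance, the result does not depend on the galleries chosen. Any two facets $F',F''$ are joined by a gallery whose perspectivities fix $F'\cap F''$ pointwise. So the transported elements agree on intersections, and they define an element of $\ker\Phi_i$. ∎

For $a=2$, the rank of $\Phi_1$ is the analytic spread $\ell(I)$; see [H1, Section 3]. Thus for normal complexes
$$\ell(I)=n+1-\#\{\text{orbits of }\Pi\text{ on }F\}.$$
For connected graphs this is the bipartiteness criterion of Dao and Nair [DN].

## 5. Proof of Theorem B

Here $a=2$, and we prove the failures over $\mathbb Q$.

### Part 1

Let $\theta_c$ be the sum of the variables of colour $c$. For each of the $D$ colours, $L^d\theta_c=d!\sum_F x_F$. So $L^d:A_1\to A_D$ has rank at most $n-d$, which is less than $\min(n,m)$.

The condition $I^{(r)}=I^r$ for all $r$ forces $\Delta$ to be balanced. This is known [DV], and we recall a proof. Suppose that every minimal vertex cover meets some facet twice. Then the product of the $m$ generators of $I$ lies in $I^{(m+1)}=I^{m+1}$, which is impossible by degree. So some vertex cover $C$ meets every facet exactly once.

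Use $C$ as a colour class, and set its variables equal to $1$. Ordinary and symbolic powers commute with localization. So we obtain an ideal with the same property, generated in degree $D-1$, and induction finishes the colouring.

For sharpness, take $I=x_1\cdots x_d\,(x_{d+1},\dots,x_n)$. Its ordinary and symbolic powers agree. Its facet complex is a forest with $n-d$ facets, so Theorem A applies.

### Part 2

If $\Pi$ is intransitive, then $\Phi_1$ has a kernel by Theorem 4.1. Since $m\ge n$, it does not have maximal rank.

So assume that $\Pi$ is transitive. It is not set-transitive, so by (4.1) there is a least $i$ with $2\le i\le D/2$ and $\ker\Phi_i\ne0$. We show that this $\Phi_i$ is not surjective.

**Case $i=2$.** Suppose that $\Phi_2$ is surjective, so that the map $\partial$ of (3.1) is injective. Regard $0\ne\psi\in\ker\Phi_2$ as a function on edges. Its sum over the edges of each ridge is zero. Summing over the ridges of a facet $F$ shows that its sum over the edges of $F$ is zero. Consequently
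$$\sum_{u\in F\setminus v}\psi(uv)=0\qquad(v\in F). \tag{5.1}$$

Write $\psi_F=\sum_{e\subseteq F}\psi(e)[e]$. Call $v,w\in F$ *equivalent* if $v=w$ or the transposition $(v\,w)$ fixes $\psi_F$. This is an equivalence relation. By Theorem 4.1, perspectivities carry classes to classes. We will show that $\Pi$ maps each class to itself.

For $v\in F$ and $R=F\setminus v$, define
$$\lambda_{F,v}=\sum_{u\in R}\psi(uv)[F\setminus u],\qquad s_R(x)=\sum_{y\in R\setminus x}\psi(xy).$$
Let $x,y\in R$. By (5.1), the coefficient of $[xv]$ in $\partial\lambda_{F,v}$ is $-\psi(xv)$. The coefficient of $[xy]$ is $-\psi(xv)-\psi(yv)=s_R(x)+s_R(y)$. Therefore
$$\partial\lambda_{F,v}+\psi_F=\sum_{xy\subseteq R}\bigl(\psi(xy)+s_R(x)+s_R(y)\bigr)[xy], \tag{5.2}$$
and the right side depends only on $R$.

Consider the graph whose vertices are the facets, two being adjacent when they intersect in a ridge. Let $F_1,\dots,F_l$ be a chordless cycle in it, and put $R_t=F_t\cap F_{t+1}$, with indices modulo $l$. If $R_{t-1}=R_t$ for some $t$, then $l=3$ and all three facets contain this ridge. The projectivity is then the identity.

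Otherwise write $R_{t-1}=F_t\setminus v_t$ and $R_t=F_t\setminus w_t$, with $v_t\ne w_t$. By (5.2), $\partial$ annihilates
$$\sum_t(\lambda_{F_t,v_t}-\lambda_{F_t,w_t}),$$
so this sum is zero. For $u\in F_t\setminus\{v_t,w_t\}$, the ridge $F_t\setminus u$ lies in no other facet of the cycle, because the cycle is chordless. Its coefficient gives $\psi(uv_t)=\psi(uw_t)$. Thus $v_t$ and $w_t$ lie in one class $C_t$ of $F_t$.

The perspectivity $F_t\to F_{t+1}$ sends $w_t$ to $v_{t+1}$. So it sends $C_t$ to $C_{t+1}$ and fixes every vertex outside $C_t$. Hence the projectivity around the cycle maps each class to itself.

Any other closed gallery of length greater than two splits, at a repeated facet or a chord, into shorter closed galleries. Its projectivity is a product of conjugates of theirs. By induction, $\Pi$ maps each class to itself.

Since $\Pi$ is transitive, there is only one class. So $\psi_F$ is constant, and (5.1) gives $\psi_F=0$. This contradicts Theorem 4.1.

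**Case $i\ge3$.** Now $\Pi$ is transitive on pairs. Since $m>n-d$, Lemma 2.2 gives $\beta_\emptyset>0$. Choose an inclusion-maximal face $\sigma$ with $\beta:=\beta_\sigma>0$, and put $r=D-|\sigma|$. Then $r\ge2$, because $\Gamma_\tau$ is a tree when $\tau$ is a ridge or a facet.

Let $\Sigma$ be the complex generated by the $m'$ facets containing $\sigma$. Since $A(\Sigma)$ is a quotient of $A(\Delta)$, it suffices to prove that $\Phi_i$ is not surjective on $A(\Sigma)$.

For $\tau\in\Sigma$, the graph $\Gamma_\tau(\Sigma)$ is obtained from $\Gamma_{\tau\cup\sigma}(\Delta)$ by attaching pendant ridges. So $\Sigma$ is normal. Also $\beta_\tau(\Sigma)$ equals $\beta$ for $\tau\subseteq\sigma$ and is zero otherwise. By (2.1),
$$\varphi_s(\Sigma)=m'\binom{D-1}{s-1}+(1-\beta)\binom{D-1}s+\beta\binom{D-r}s. \tag{5.3}$$

Fix a facet $F\supseteq\sigma$. Put $j=D+1-i$, $P=P_i(F)$ and $Q=P^{\operatorname{Sym}(F\setminus\sigma)}$. The orbits of $\operatorname{Sym}(F\setminus\sigma)$ on subsets of $F$ have generating function $(1+t+\dots+t^r)(1+t)^{D-r}$. So (4.1) gives
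$$\dim P=\binom{D-1}i-\binom{D-1}j,\qquad \dim Q=\binom{D-r}i-\binom{D-r}j.$$
Since $\binom{D-1}{j-1}=\binom{D-1}{i-1}$, equation (5.3) yields
$$\varphi_j(\Sigma)-\varphi_i(\Sigma)=(\beta-1)\dim P-\beta\dim Q.$$

The group of projectivities $H$ of $\Sigma$ at $F$ lies in $\Pi\cap\operatorname{Sym}(F\setminus\sigma)$. By Theorem 4.1, the cokernel of $\Phi_i$ on $A(\Sigma)$ has dimension
$$(\beta-1)(\dim P-\dim Q)+(\dim P^H-\dim Q). \tag{5.4}$$
Both terms are nonnegative, since $Q\subseteq P^H$.

Take $0\ne\psi\in P^\Pi\subseteq P^H$. If one transposition fixed $\psi$, then all would, because $\Pi$ is transitive on pairs. But $P^{\operatorname{Sym}(F)}=0$ by (4.1). Since $r\ge2$, it follows that $\psi\notin Q$. So (5.4) is positive. ∎

**Example.** Let $D\ge4$, $n\ge2D$ and $\gcd(n,D)=1$. Take the facets $\{t,\dots,t+d\}$ for $t\in\mathbb Z/n$. This complex is normal, $m=n$, and $\Pi$ is generated by a $D$-cycle. So $A(\Delta)$ fails the SLP. Here $\ell(I)=n$, so the obstruction $\ell(I)<n$ used in [H1] does not detect the failure.

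## 6. Proof of Theorem C

The following obstruction does not require normality.

**Proposition 6.1.** *If $a\ge3$ and $\Gamma$ contains a cycle, then $L^{T-3}:A_2\to A_{T-1}$ is neither injective nor surjective.*

*Proof.* Work over $\mathbb Q$, and note that $T\ge4$. Since $k\ge2$, the monomials $x_F^k/x_v$, for $F$ a facet and $v\in F$, are distinct. They form a basis of $A_{T-1}$.

Let $f=\sum b_ux_u^2+\sum b_{uw}x_ux_w\in A_2$. The coefficient of a basis monomial $x^\gamma$ in $L^{T-3}f$ is
$$\frac{(T-3)!}{\prod_u\gamma_u!}\Bigl(\sum_u b_u\gamma_u(\gamma_u-1)+\sum_{uw}b_{uw}\gamma_u\gamma_w\Bigr). \tag{6.1}$$
In particular, the independent elements $\sum x_u^2$ and $\sum x_ux_w$ both map to multiples of the sum of all basis monomials. So the map is not injective.

For a face $\sigma$, put
$$g(\sigma)=2(k-1)\sum_{u\in\sigma}b_u+k\sum_{uw\subseteq\sigma}b_{uw}.$$
Passing from the exponent of $x_F^k$ to that of $x_F^k/x_v$ lowers the bracket in (6.1) by $g(F)-g(F\setminus v)$. So the coefficient $c(F,v)$ of $x_F^k/x_v$ satisfies
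$$c(F,v)-c(F,w)=\kappa\,\bigl(g(F\setminus v)-g(F\setminus w)\bigr),$$
where $\kappa$ depends only on $D$ and $k$.

Let $F_1,R_1,\dots,F_l,R_l$ be a cycle of $\Gamma$. Write $R_{t-1}=F_t\setminus v_t$ and $R_t=F_t\setminus w_t$. Then
$$\sum_t\bigl(c(F_t,v_t)-c(F_t,w_t)\bigr)=\kappa\sum_t\bigl(g(R_{t-1})-g(R_t)\bigr)=0.$$
The $2l$ basis monomials involved are distinct. So a nonzero linear functional vanishes on the image, and the map is not surjective. ∎

Now let $\Delta$ be normal, so that $m\ge n-d$ by Lemma 2.2. If $m=n-d$, then $\Delta$ is a quasi-forest and Theorem A gives the SLP. If $m>n-d$ and $a\ge3$, then $\Gamma$ has a cycle and Proposition 6.1 applies. If $m>n-d$, $a=2$ and $\Delta$ is balanced, then Theorem B(1) applies. This proves Theorem C. ∎

## 7. Proof of Theorem D

Put $\mu=\lceil T/2\rceil=(T+\varepsilon)/2$. By Lemma 2.1(2), the map $L:A_i\to A_{i+1}$ is injective for $i<\mu$. Hence
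$$A\text{ has the WLP whenever it satisfies }S(T+1+\varepsilon). \tag{7.1}$$
To prove failure, we will show that $L:A_\mu\to A_{\mu+1}$ is neither injective nor surjective.

Recall that for a Cohen–Macaulay complex, $h_r=0$ implies $h_s=0$ for all $s\ge r$.

Let $V_s$ be the irreducible rational $\mathfrak{sl}_2$-module of dimension $s+1$. We use these modules only to compare coefficients of Hilbert series. In any finite-dimensional module, the multiplicity of $V_s$ is the dimension of the weight $s$ space minus that of the weight $s+2$ space. Also
$$V_s^{\otimes2}=V_0\oplus V_2\oplus\dots\oplus V_{2s}.$$

### Balanced complexes

Let $B=K[y_1,\dots,y_D]/(y_1^a,\dots,y_D^a)$, with $L$ acting as $\sum y_c$. The next result determines the ranks of all powers of $L$ from the $h$-vector. For whiskered graphs and $a=2$ it is due to Hoa [Ho].

**Proposition 7.1.** *Let $\Delta$ be balanced and Cohen–Macaulay over an arbitrary field $K$. Then, as graded $K[L]$-modules,*
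$$A\cong\bigoplus_{r=0}^D(y_1\cdots y_rB)^{\oplus h_r}.$$

*Proof.* Grade $K[\Delta]$ by $\mathbb N^D$ using the colours. The colour sums $\theta_1,\dots,\theta_D$ form a system of parameters [S1], so $K[\Delta]$ is free over $K[\theta_1,\dots,\theta_D]$. If $v$ has colour $c$, then $x_v^2=\theta_cx_v$. So there is a basis of squarefree monomials $x_\rho$, and $h_r$ of them have degree $r$.

A nonzero monomial of $K[\Delta]$ involves at most one variable of each colour. Hence the ideal $(x_1^a,\dots,x_n^a)$ is the sum of the multigraded components having some coordinate at least $a$. It is therefore compatible with the free decomposition.

In the quotient, the summand generated by $x_\rho$ has the relations $\theta_c^{a-1}$ for the colours in $\rho$, and $\theta_c^a$ for the other colours. Since $L=\sum\theta_c$, this summand is isomorphic to $y_1\cdots y_{|\rho|}B$. ∎

If $h_{2+\varepsilon}=0$, then every summand satisfies $S(T+1+\varepsilon)$ by Lemma 2.1. So (7.1) gives the WLP.

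Suppose that $h_r\ne0$ for $r=2+\varepsilon$. The Hilbert function of the summand $B$ is given by the weights of $V_k^{\otimes D}$, centred at $T/2$. That of $y_1\cdots y_rB$ is given by the weights of $V_{k-1}^{\otimes r}\otimes V_k^{\otimes(D-r)}$, centred at $\mu+1$.

We claim that the first module contains $V_\varepsilon$ and the second contains $V_0$. Since $V_0\subseteq V_k^{\otimes2}$, it suffices to check $D=2$ and $D=3$.

- If $D=2$, both modules are tensor squares, so they contain $V_0$.
- If $D=3$ and $k$ is even, then $V_k$ occurs in both $V_k^{\otimes2}$ and $V_{k-1}^{\otimes2}$.
- If $D=3$ and $k$ is odd, then $V_{k-1}$ occurs in both of these squares, and $V_1\subseteq V_{k-1}\otimes V_k$.

This proves the claim. From degree $\mu$ to degree $\mu+1$, the dimension of the first summand therefore drops, while that of the second rises. So $L$ has both a kernel and a cokernel there. This proves Theorem D(1).

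### Arbitrary Cohen–Macaulay complexes

The next lemma extends the Vandermonde construction of [MMN] and [H2], which corresponds to $\sigma=\emptyset$ and $a=d+2$. Let $U$ be the ideal $(y)$ of $K[y]/(y^a)$, with $L$ acting as $y$. Let $L$ act on exterior powers and tensor products by the Leibniz rule.

**Lemma 7.2.** *Let $\sigma\in\Delta$ and $r=D-|\sigma|\ge2$. If $\widetilde H_{r-1}(\operatorname{lk}\sigma;K)\ne0$, then $\bigwedge^rU\otimes B_\sigma$ is a quotient of $A$ as a graded $K[L]$-module.*

*Proof.* Restriction to the star of $\sigma$ maps $A$ onto $A_a(\operatorname{lk}\sigma)\otimes B_\sigma$. Let $z=\sum z_\tau[\tau]$ be a nonzero top-dimensional cycle of the link. For a facet $\tau=\{v_1<\dots<v_r\}$ of the link and positive exponents, define
$$x_{v_1}^{e_1}\cdots x_{v_r}^{e_r}\longmapsto z_\tau\,y^{e_1}\wedge\dots\wedge y^{e_r}.$$
Send monomials with smaller support to zero. This gives a graded surjection $A_a(\operatorname{lk}\sigma)\to\bigwedge^rU$.

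It commutes with $L$ on monomials with support of size $r$, by the Leibniz rule. It does so trivially on monomials with support of size at most $r-2$.

Finally, let a monomial have support $\rho$ of size $r-1$ and exponents $e_1,\dots,e_{r-1}$. Its product with $L$ maps to $y\wedge y^{e_1}\wedge\dots\wedge y^{e_{r-1}}$ times the coefficient of $[\rho]$ in the simplicial boundary of $z$. That coefficient is zero. ∎

We now prove Theorem D(2).

**Sufficiency.** If $h_2=0$, then $m=h_0+h_1=n-d$. So Lemma 2.2 and Theorem A give the SLP.

Suppose that $\varepsilon=1$, $h_3=0$ and $\Delta$ is shellable. A shelling filters $A$ with quotients $x_\rho B_F$, where $\rho$ is the restriction face of $F$. Since $h_s$ counts the restriction faces of size $s$, we always have $|\rho|\le2$. So $A$ satisfies $S(T+2)$, and (7.1) applies.

**Necessity.** Suppose that $h_r\ne0$ for $r=2+\varepsilon$. A complex that is Cohen–Macaulay over some field is Cohen–Macaulay over $\mathbb Q$. So we may work over $\mathbb Q$.

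*The map $L:A_\mu\to A_{\mu+1}$ is not injective.* The image of the symmetric polynomials in $A$ is stable under $L$. Its dimension in degree $s$ is the number $N_s$ of partitions of $s$ that fit in a $D\times k$ rectangle. It suffices to show that $N_\mu>N_{\mu+1}$.

For $D,k\ge5$, Pak and Panova [PP, Theorem 6] prove this inequality outside the eight listed pairs and the pair $D=k=6$.

In the remaining cases $T$ is even. By the Cayley–Sylvester formula, $N_\mu-N_{\mu+1}$ is then the dimension of the space of degree $D$ invariants of a binary form of degree $k$. This number is symmetric in $D$ and $k$. The binary sextic has a quadratic invariant, which handles $D=k=6$. The binary quartic has invariants of degrees $2$ and $3$, hence of every degree at least $2$. This handles $D=4$ and $k=4$.

*The map is not surjective.* The degree $s$ of the $h$-polynomial is at least $r$, and it equals the regularity of $\mathbb Q[\Delta]$. By Hochster's local cohomology formula, some link has $\widetilde H_{s-1}\ne0$. By Reisner's criterion, that link has dimension $s-1$. (See [BH, Chapter 5] for these two results.)

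If $v$ lies in the support of a top-dimensional cycle, the terms containing $v$ give a nonzero top-dimensional cycle in the link of $v$. Repeating this step, we find a face $\sigma$ as in Lemma 7.2 with $D-|\sigma|=r$.

The Hilbert function of $M=\bigwedge^rU\otimes B_\sigma$ is given by the weights of
$$\textstyle\bigwedge^rV_{k-1}\otimes V_k^{\otimes(D-r)},$$
centred at $(T+r)/2=\mu+1$. We show that this module contains $V_0$.

We have $D-r\ge2$, and if $D-r$ is odd then $k$ is even. Hence $V_k^{\otimes(D-r)}$ contains $V_k^{\otimes2}$, and so contains each of $V_0,V_2,\dots,V_{2k}$. It remains to find one of these in the exterior power.

- If $r=2$, then $\bigwedge^2V_{k-1}$ contains $V_{2k-4}$.
- If $r=3$, then $k\ge3$ is odd, and $\bigwedge^3V_{k-1}\cong\operatorname{Sym}^3V_{k-3}$. Since $k-3$ is even, $\operatorname{Sym}^2V_{k-3}$ has a nonzero invariant. Multiplication by it embeds $V_{k-3}$ in $\operatorname{Sym}^3V_{k-3}$.

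Thus $\dim M_{\mu+1}>\dim M_\mu$. Since $M$ is a quotient of $A$, the map $L:A_\mu\to A_{\mu+1}$ is not surjective. This proves Theorem D. ∎

**Corollary 7.3.** *Let $n\ge5$ and $a\ge3$. Over every field, the quotient of $K[x_1,\dots,x_n]$ by $x_1^a,\dots,x_n^a$ and all squarefree monomials of degree $5$ fails the WLP.*

*Proof.* This algebra is $A_a(\Delta)$, where $\Delta$ is the $3$-skeleton of a simplex. That complex is Cohen–Macaulay, and $h_2=\binom{n-3}2>0$. Apply Theorem D(2) over $\mathbb Q$. ∎

This was conjectured in [MMN, Section 3]. The case $a=2$ must be excluded, since the algebra is then a truncated monomial complete intersection.

We do not classify either property for all unbalanced complexes with $a=2$. We also leave open whether shellability is needed in Theorem D(2) when $T$ is odd.
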